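# Splitting associativity along distributive lattices, and freeness of the algebras of simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** López, Préville-Ratelle and Ronco constructed a simplicial operad $\mathrm{Dyck}^\bullet$ and proved that the $m$-element multichains of a dendriform poset span a $\mathrm{Dyck}^m$-algebra. We prove that this algebra is free, for every $m$, in each of their four examples. We do so in a larger setting, in which the chain $[m]$ is replaced by any finite poset and the simplicial operad becomes a functor from finite distributive lattices to Koszul operads. We describe the free algebras explicitly and determine which structure maps preserve them. We also settle, for the dendriform operad, the existence problem posed in their introduction: multichains in the Tamari lattices span a quotient operad of the Hadamard power $\mathrm{Dend}^{\otimes m}$. This operad contains $\mathrm{Dyck}^m$ and is not finitely generated when $m\ge2$.

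## 1. Introduction

We work over any field $\mathbb K$, and operads are nonsymmetric. Graded spaces live in degrees $\geq1$, and a graded algebra is *free* if it is free on a graded subspace. Lattices are finite and nonempty. Their homomorphisms preserve $\wedge$ and $\vee$, but need not preserve the extreme elements.

For posets $P,Q$, let $P^Q$ be the set of order-preserving maps $q\mapsto u_q$ from $Q$ to $P$. Let $U(Q)$ be the lattice of up-sets of $Q$. By Birkhoff's theorem, every distributive lattice is of this form.

### 1.1 Known results

The paper [LPR] constructs a simplicial operad $\mathrm{Dyck}^\bullet$ with $\mathrm{Dyck}^0=\mathrm{As}$ and $\mathrm{Dyck}^1=\mathrm{Dend}$. It proves the following.

* The dimensions of $\mathrm{Dyck}^m$ are the Fuss–Catalan numbers, and the degeneracy functors preserve free algebras. (Koszulness is noted in [LPR0].)
* For a *dendriform poset* $\mathbf P=(P_n)_{n\geq 1}$, the multichains $x_1\le\dots\le x_m$ span a $\mathrm{Dyck}^m$-algebra $\mathrm{Ord}^m(\mathbf P)$.

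A dendriform poset spans a dendriform algebra in which $x\succ y$ and $x\prec y$ are sums over intervals. The four examples in [LPR] are:

* permutations with the weak order;
* surjections with the facial weak order;
* binary trees $\mathbf Y=(Y_n)$ with the Tamari order;
* planar trees with the order of [PR].

The introduction of [LPR] also asks whether, for an operad with a compatibly ordered basis, the multichains span an operad that is a quotient of the Hadamard power. Its example is $\mathrm{Dend}$, for which existence is left open.

For $m=1$, freeness goes back to Loday [Lo] for binary trees and to Foissy [F1] for permutations. See [BCR] for surjections and [F2] for a general rigidity theorem. Pilaud and Pons [PP] constructed Hopf algebras on weak order intervals and on Tamari intervals. I know of no earlier freeness theorem for $\mathrm{Ord}^m(\mathbf P)$ over $\mathrm{Dyck}^m$ with $m\ge2$.

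A separate family of splittings consists of the Manin powers of $\mathrm{Dend}$, beginning with quadri-algebras [AL] and octo-algebras [Le]. Their Koszulness and dimensions are known; see [V] for quadri-algebras and [HP] for all powers. Foissy [F3] embedded the operad of quadri-algebras in $\mathrm{Dend}^{\otimes2}$. Hivert and Pilaud [HP] describe free quadri-algebras on multipermutations, and point out that this action does not extend to the higher Manin powers.

### 1.2 New results

**Definition.** Let $L$ be a lattice. A *$\mathrm{Dyck}_L$-algebra* is a vector space with bilinear products $*_a$, for $a\in L$, such that for all $c\le b$ in $L$,
$$
\sum_{a:\ a\wedge b=c}(x*_ay)*_bz=\sum_{d:\ c\vee d=b}x*_c(y*_dz).\tag{$R_{c,b}$}
$$

For the chain $L=\{0<\dots<m\}$ these are exactly the relations of $\mathrm{Dyck}^m$. In particular, $m=1$ gives $\mathrm{Dend}$, with $*_0={\succ}$ and $*_1={\prec}$. For a Boolean lattice the relations are the tensor products of dendriform relations, which define the Manin powers of $\mathrm{Dend}$.

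A homomorphism $h:L\to M$ turns a $\mathrm{Dyck}_L$-algebra $A$ into a $\mathrm{Dyck}_M$-algebra $h_*A$, with products $*_{a'}=\sum_{h(a)=a'}*_a$. Indeed, $R_{c',b'}$ is the sum of the relations $R_{c,b}$ with $h(c)=c'$ and $h(b)=b'$. So $L\mapsto\mathrm{Dyck}_L$ is a contravariant functor to operads. Its restriction to chains is the simplicial operad of [LPR].

Let $Z_L(n)$ be the number of multichains $a_1\le\dots\le a_{n-1}$ in $L$, with $Z_L(1)=1$. For $L=U(Q)$ this is the order polynomial of $Q$. Put
$$g_L(z)=\sum_{n\ge1}(-1)^{n-1}Z_L(n)\,z^n .$$
For the chain with $m+1$ elements, $g_L(z)=z/(1+z)^{m+1}$.

Given a dendriform poset $\mathbf P$ and a finite poset $Q$, put $\mathrm{Ord}^Q(\mathbf P)=\bigoplus_n\mathbb K[P_n^Q]$. For $a\in U(Q)$, let $x*_ay$ be the sum of all order-preserving $u$ such that $u_q$ is a term of $x_q\prec y_q$ for $q\in a$, and a term of $x_q\succ y_q$ for $q\notin a$. When $Q$ is the chain $[m]$, this is the algebra $\mathrm{Ord}^m(\mathbf P)$ of [LPR].

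**Theorem A.** *Let $Q$ be a finite poset and $L=U(Q)$.*

1. *For every dendriform poset $\mathbf P$, the space $\mathrm{Ord}^Q(\mathbf P)$ is a $\mathrm{Dyck}_L$-algebra.*
2. *Let $\mathbf P$ be one of the four examples above, or any grafted family (Definition 3.1). Then $\mathrm{Ord}^Q(\mathbf P)$ is a free $\mathrm{Dyck}_L$-algebra, and its generators have generating series $g_L\big(\sum_n|P_n^Q|\,t^n\big)$. It is also a free $\mathrm{Dyck}_M$-algebra for every surjective homomorphism $L\to M$.*

*In particular, in all four examples $\mathrm{Ord}^m(\mathbf P)$ is a free $\mathrm{Dyck}^m$-algebra for every $m$.*

For instance, the Tamari intervals, counted by $1,3,13,68,399,2530,\dots$, span a free $\mathrm{Dyck}^2$-algebra with $1,0,1,7,48,339,\dots$ generators. Proposition 4.1 identifies these generators. Some hypothesis is needed in part 2, as Remark 4.3 shows.

**Theorem B.** *Let $L$ be a lattice.*

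1. *The series $\sum_n\dim\mathrm{Dyck}_L(n)\,t^n$ is coefficientwise at most the compositional inverse of $g_L$. Equality holds if and only if $L$ is distributive, and in that case $\mathrm{Dyck}_L$ is Koszul.*
2. *If $L=U(Q)$, the free algebra on one generator has as a basis the separable elements of the sets $Y_n^Q$ (Section 4.2). The structure constants are explicit and lie in $\{0,1\}$.*
3. *If $L$ is distributive and $h:L\to M$ is a homomorphism, then $h_*$ preserves free algebras if and only if $h$ is surjective.*

For chains and Boolean lattices, part 1 recovers the known results above. Part 2 includes a model for free octo-algebras and for all higher Manin powers.

**Theorem C.** *For every finite poset $Q$, the spaces $\mathcal O_Q(n)=\mathbb K[Y_n^Q]$ form a quotient operad of the Hadamard power $\mathrm{Dend}^{\otimes|Q|}$. The suboperad generated by $\mathcal O_Q(2)$ is $\mathrm{Dyck}_{U(Q)}$. If $|Q|\ge2$, then $\mathcal O_Q$ needs a generator in every arity $n\ge5$.*

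The case $Q=[m]$ is the operad $\mathrm{Ord}^m(\mathrm{Dend})$ asked for in [LPR].

## 2. A criterion for freeness

In this section $L$ is any lattice. The criterion below is a one-sided, lattice-indexed variant of the rigidity theorems for unital infinitesimal bialgebras [LR2] and for duplicial-dendriform bialgebras [F2]. It requires no coassociativity.

**Definition 2.1.** A *system of cuts* on a graded $\mathrm{Dyck}_L$-algebra $A$ is a family of linear maps $\Delta_b^k:A_n\to A_k\otimes A_{n-k}$, for $b\in L$ and $0<k<n$, such that for $x\in A_l$, $y\in A_{n-l}$ and $c\in L$,
$$
\Delta_b^k(x*_cy)=
\begin{cases}
\delta_{b,c}\;x\otimes y&\text{if } l=k,\\[1mm]
\displaystyle\sum_{a:\ a\wedge b=c}\ \sum\,(x*_ay')\otimes y''&\text{if } l<k.
\end{cases}\tag{1}
$$
Here $\Delta_b^{k-l}(y)=\sum y'\otimes y''$. Nothing is required for $l>k$.

**Proposition 2.2.** *A graded $\mathrm{Dyck}_L$-algebra with a system of cuts is free.*

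*Proof.* Let $V\subseteq A$ be a graded complement to the span of all products. Let $F$ be the free algebra on $V$. The natural map $p:F\to A$ is surjective, by induction on the degree. Assume that it is bijective in degrees $<n$, and identify $F_j$ with $A_j$ for $j<n$. Write $\mu_c$ for the product $*_c$ of $F$.

Suppose that $0\ne\xi\in F_n$ and $p(\xi)=0$. The component of $\xi$ in $V$ vanishes, so
$$\xi=\sum_{l=1}^k\sum_{c\in L}\mu_c(w_{l,c}),\qquad w_{l,c}\in F_l\otimes F_{n-l},$$
for some $1\le k<n$. Choose such an expression with $k$ minimal.

For $l<k$ put $z_{l,c,b}=(1\otimes\Delta_b^{k-l})(w_{l,c})$. Applying $\Delta_b^k$ to $p(\xi)=0$ and using (1) gives
$$w_{k,b}=-\sum_{l<k}\ \sum_{c\le b}\ \sum_{a\wedge b=c}(\mu_a\otimes1)(z_{l,c,b}).$$
Now apply $\mu_b$ and use $R_{c,b}$ in $F$:
$$\mu_b(w_{k,b})=-\sum_{l<k}\ \sum_{c\le b}\ \sum_{c\vee d=b}\mu_c(1\otimes\mu_d)(z_{l,c,b}).$$
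Every term on the right is a product whose left factor has degree $l<k$. Substituting this into $\xi$ for each $b$ contradicts the minimality of $k$, or gives $\xi=0$ if $k=1$. ∎

**Lemma 2.3.** *If $A$ has a system of cuts and $h:L\to M$ is a surjective homomorphism, then $h_*A$ has a system of cuts.*

*Proof.* For each $b'\in M$ choose $b\in h^{-1}(b')$ and put $\Delta_{b'}^k=\Delta_b^k$. Sum (1) over $c\in h^{-1}(c')$. The first line gives $\delta_{b',c'}\,x\otimes y$. In the second line, $a$ runs once over all elements with $h(a)\wedge b'=c'$. The sum of these products $*_a$ is $\sum_{a'\wedge b'=c'}*_{a'}$. ∎

## 3. Algebras of order-preserving maps

### 3.1 Proof of Theorem A(1)

We use only two properties of a dendriform poset. The first is that $\bigoplus_n\mathbb K[P_n]$ is a graded dendriform algebra with structure constants in $\{0,1\}$. The second combines conditions (4) and (5) of the definition in [LPR], in the form in which they are used there.

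> $(\star)$ Let $u$ be a term of $x\cdot y$ and $u'$ a term of $x'\cdot'y'$, where $\cdot,\cdot'\in\{\prec,\succ\}$ and $x,x'$ have the same degree. If $u\le u'$, then $x\le x'$, $y\le y'$ and $(\cdot,\cdot')\neq(\prec,\succ)$.

Consider the span of all maps $Q\to P_n$, for $n\geq1$. For any subset $a\subseteq Q$, define $*_a$ as the tensor product of $\prec$ in the coordinates $q\in a$ and $\succ$ in the others. Taking tensor products of dendriform relations gives the relations $R_{c,b}$ of the Boolean lattice of subsets of $Q$.

By $(\star)$, an order-preserving map can occur in $x*_ay$ only if $x$ and $y$ are order-preserving and $a$ is an up-set. So the maps that are not order-preserving span an ideal. The quotient is $\mathrm{Ord}^Q(\mathbf P)$, and on it $*_a=0$ for $a\notin U(Q)$. For up-sets $c\subseteq b$, the Boolean relation $R_{c,b}$ therefore becomes the relation $R_{c,b}$ of $U(Q)$. ∎

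### 3.2 Grafted families

Intervals $I\subseteq[n]$ are nonempty, and we identify $I$ with $[\,|I|\,]$ by translation. The subscripts $\le k$ and $>k$ stand for $[1,k]$ and $[k+1,n]$.

**Definition 3.1.** A *grafted family* is a sequence of finite posets $P_n$ equipped with:

* order-preserving restriction maps $P_n\to P_{|I|}$, $u\mapsto u|_I$;
* order-reversing root maps $\rho:P_n\to[n]$;
* order-preserving maps $/,\backslash:P_k\times P_r\to P_{k+r}$.

These must satisfy the following conditions, where $x\in P_k$ and $\diamond\in\{/,\backslash\}$.

**(G1)** We have $u|_{[n]}=u$ and $(u|_I)|_J=u|_J$ for $J\subseteq I$. If $\rho(u)\in I$, then $\rho(u|_I)=\rho(u)$.

**(G2)** We have $x/y\le x\backslash y$ and $\rho(x\backslash y)\le k<\rho(x/y)$.

**(G3)** We have $(x\diamond y)|_{\le k}=x$, $\ (x\diamond y)|_{>k}=y$, and $(x\diamond y)|_{>l}=(x|_{>l})\diamond y$ for $0<l<k$.

Fix a finite poset $Q$ and put $L=U(Q)$. Elements of $P_n^Q$ are restricted pointwise. For $u\in P_n^Q$ and $0<k<n$ define
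$$\tau_k(u)=\{q:\rho(u_q)\le k\}\in L,\qquad \pi_k(u)=\big(u|_{\le k},\ \tau_k(u),\ u|_{>k}\big).$$
For $x\in P_k^Q$, $y\in P_r^Q$ and $a\in L$ define
$$(x\diamond_ay)_q=\begin{cases}x_q\backslash y_q&\text{if } q\in a,\\ x_q/y_q&\text{if } q\notin a.\end{cases}$$
This map is order-preserving in $q$, by (G2) and because $a$ is an up-set. By (G2) and (G3),
$$\pi_k(x\diamond_ay)=(x,a,y).\tag{2}$$

Call a sequence of subsets $X_n\subseteq P_n^Q$ *closed* if it is stable under all restrictions and all $\diamond_a$. On $\mathbb K[X]=\bigoplus_n\mathbb K[X_n]$ put
$$x*_ay=\sum_{u\in X_{k+r}:\ \pi_k(u)=(x,a,y)}u\qquad(x\in X_k,\ y\in X_r).\tag{3}$$
The choice $X_n=P_n^Q$ defines $\mathrm{Ord}^Q(\mathbf P)$ for a grafted family.

**Proposition 3.2.** *If $X$ is closed, then $\mathbb K[X]$ is a $\mathrm{Dyck}_L$-algebra with a system of cuts.*

*Proof.* For $l<k$, (G1) gives
$$\tau_l(u)=\tau_l(u|_{\le k})\cap\tau_k(u),\qquad \tau_k(u)=\tau_l(u)\cup\tau_{k-l}(u|_{>l}).\tag{4}$$
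Let $x,y,z$ have degrees $l$, $k-l$, $n-k$. By (4), each side of $R_{c,b}$ is the sum of all $u\in X_n$ that restrict to $x,y,z$ on the three consecutive blocks and satisfy $\tau_l(u)=c$ and $\tau_k(u)=b$. So the relations hold.

Put $\Delta_b^k(u)=v\otimes w$ if $u=v\diamond_bw$ with $v$ of degree $k$, and $\Delta_b^k(u)=0$ if $u$ has no such form. This is well defined by (2). The coefficient of $v\otimes w$ in $\Delta^k_b(f)$ is the coefficient of $v\diamond_bw$ in $f$. Hence (2) gives the first line of (1).

For $l<k$, (G1), (G3) and (4) give
$$\pi_l(v\diamond_bw)=\big(v|_{\le l},\ \tau_l(v)\cap b,\ (v|_{>l})\diamond_bw\big).$$
So the coefficient of $v\otimes w$ in $\Delta_b^k(x*_cy)$ is $1$ if
$$v|_{\le l}=x,\qquad\tau_l(v)\cap b=c,\qquad y=(v|_{>l})\diamond_bw,$$
and is $0$ otherwise. The second line of (1) has the same coefficient, since only $a=\tau_l(v)$, $y'=v|_{>l}$ and $y''=w$ can contribute. ∎

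### 3.3 The four examples are grafted

*Surjections.* View a surjection $f:[n]\to[s]$ as a word. The facial weak order has the following description [KLNPS, DHP]:
$$f\le g\iff \operatorname{sgn}(f(i)-f(j))\le\operatorname{sgn}(g(i)-g(j))\quad\text{for all } i<j.$$
Let $f|_I$ be the standardization of the factor on $I$. Let $\rho(f)$ be the leftmost position of the largest letter. Let $f/g$ be the concatenation with the letters of $g$ shifted above those of $f$, and let $f\backslash g$ be the concatenation with the letters of $f$ shifted above those of $g$.

The displayed description shows that restrictions, $/$ and $\backslash$ preserve the order, and that $f/g\le f\backslash g$. If $i=\rho(f)<j=\rho(g)$, then $f(i)\ge f(j)$ and $g(i)<g(j)$, so $f\not\le g$. Thus $\rho$ reverses the order. The other conditions in (G1)–(G3) are immediate.

*Permutations.* These form a subfamily stable under all the operations, and the induced order is the weak order.

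*Trees.* The planar tree of a word $f$ is obtained by cutting $f$ recursively at the occurrences of its largest letter. It carries the same information as the sets $M_f(I)$ of positions at which $f$ is maximal on $I$, for all intervals $I$. Permutations give the binary trees. The orders on planar trees and on binary trees are generated by the images of the relations between surjections and between permutations, respectively [PR, LR1].

The function $M_f$ determines $\rho(f)$ and each $M_{f|_I}$. If $I$ meets both blocks of a concatenation, in $I'$ and $I''$, then
$$M_{f/g}(I)=M_g(I''),\qquad M_{f\backslash g}(I)=M_f(I').\tag{5}$$
So all the operations, and (G1)–(G3), descend to trees. Monotonicity also descends, because it can be checked one variable at a time on generating relations.

When $Q$ is a point, (3) is the usual dendriform structure on each of these four spaces. Its description by intervals, which is the one used in [LPR], is proved in [LR1, PR]. Therefore (3) agrees with the product of Section 1.2 for every $Q$.

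**Proof of Theorem A(2).** Both freeness statements follow from Proposition 3.2, Lemma 2.3 and Proposition 2.2. If the generators have series $G(t)$ and $\mathrm{Dyck}_L$ has series $H(t)$, then the algebra has series $H(G(t))$. The formula for $G$ therefore follows from Theorem B(1), which is proved independently in the next section. ∎

## 4. The operads $\mathrm{Dyck}_L$

### 4.1 Binary trees as functions on intervals

Label the $n$ internal nodes of $t\in Y_n$ from left to right. Let $t(I)\in I$ be the node of the interval $I$ closest to the root. In the notation above, $M_f(I)=\{t(I)\}$. This identifies $Y_n$ with the set of functions $I\mapsto t(I)\in I$ satisfying
$$J\subseteq I\ \text{ and }\ t(I)\in J\quad\Longrightarrow\quad t(J)=t(I).\tag{6}$$
Indeed, such a function amounts to a root $\rho(t)=t([n])$ together with two functions of the same kind, one on each side of the root.

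In these terms the Tamari order is
$$s\le t\iff s(I)\ge t(I)\ \text{ for all } I.\tag{7}$$
To see this, recall from [HT] that it is the componentwise order on the numbers $r_i(t)=\max\{j:t([i,j])=i\}$. The right side of (7) clearly implies $r_i(s)\le r_i(t)$. The converse follows from $t([\alpha,\beta])=\min\{i\ge\alpha:r_i(t)\ge\beta\}$.

Formula (5) has two consequences in $Y^Q=(Y_n^Q)_n$. First, if $I$ meets both blocks, then
$$(x\diamond_ay)|_I=x|_{I'}\diamond_ay|_{I''}.\tag{8}$$
Second,
$$(x\diamond_cy)\diamond_bz=x\diamond_c(y\diamond_bz)\qquad\text{for } c\subseteq b.\tag{9}$$
Pointwise, (9) consists of the three duplicial identities $(x/y)/z=x/(y/z)$, $(x/y)\backslash z=x/(y\backslash z)$ and $(x\backslash y)\backslash z=x\backslash(y\backslash z)$.

### 4.2 Explicit free generators

Call $k$ a *break* of $u\in Y_n^Q$ if $u=x\diamond_ay$ for some $a$ and some $x,y$ with $x$ of degree $k$. Call $u$ *separable* if it can be built from the element $\bullet$ of degree $1$ using the operations $\diamond_a$. By (8) and induction, the separable elements form a closed family $S=(S_n)$.

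**Proposition 4.1.** *Let $X\subseteq Y^Q$ be closed. Then $\mathbb K[X]$ is freely generated, as a $\mathrm{Dyck}_{U(Q)}$-algebra, by the elements of $X$ that have no break.*

This is analogous to the description of generators by uncuttable multipermutations in [HP].

*Proof.* For $0<k<n$ define $e_k:X_n\to X_n$ by
$$e_k(u)=u|_{\le k}\diamond_{\tau_k(u)}u|_{>k}.$$
By (2), $e_k$ is idempotent and has the same fibres as $\pi_k$. Its image is the set of elements with break $k$. It preserves the root of each tree $u_q$, so it preserves every $\tau_l$.

Let $l<k$, and let $x,y,z$ be the restrictions of $u$ to the three blocks. Put $c=\tau_l(u)$ and $b=\tau_k(u)$, so that $c\subseteq b$. By (8) and (9),
$$e_le_k(u)=x\diamond_c(y\diamond_bz)=(x\diamond_cy)\diamond_bz=e_ke_l(u).$$
The linear extensions of the $e_k$ are thus commuting idempotents, and so
$$\mathbb K[X_n]=\Big(\bigcap_k\ker e_k\Big)\oplus\Big(\sum_k\operatorname{im}e_k\Big).$$

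Take annihilators for the bilinear form in which $X_n$ is orthonormal. They again form a direct sum decomposition. The annihilator of the first summand is spanned by the sums over the fibres of the $e_k$. By (3), this is the span of all products. The annihilator of the second summand is spanned by the elements with no break.

So the elements with no break span a complement to the products. By Proposition 3.2 and the proof of Proposition 2.2, any such complement generates freely. ∎

**Proof of Theorem B(2).** The only separable element without a break is $\bullet$. Hence $\mathbb K[S]$, with the products (3), is the free algebra on $\bullet$. ∎

**Proof of Theorem B(3).** The free algebra on a vector space $V$ is $\bigoplus_n\mathbb K[S_n]\otimes V^{\otimes n}$, which we grade by $n$. Tensoring the cuts of $\mathbb K[S]$ with deconcatenation gives a system of cuts on it. If $h$ is surjective, Lemma 2.3 and Proposition 2.2 apply.

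If $h$ is not surjective, then some product vanishes identically on $h_*A$. This never happens in a nonzero free algebra, since there are no relations in arity $2$. ∎

### 4.3 Proof of Theorem B(1)

We use the following standard facts about a binary quadratic operad with a monomial order [H, DK; LV, Chapter 8]. Call a tree monomial *normal* if none of its two-vertex subtrees is the leading term of a relation.

* The normal monomials span the operad.
* If they form a basis, then the operad is Koszul. Moreover, its Koszul dual then has as a basis the monomials all of whose two-vertex subtrees are leading terms.

**The upper bound.** Use the path-lexicographic order, with the generators ordered so that $*_c$ is larger than $*_a$ whenever $c<a$ in $L$. The first comparison in this order is between the words read from the root to the leftmost leaf, by length and then lexicographically.

Every monomial of arity $3$ occurs in exactly one relation. Since $a\wedge b=c$ implies $a\ge c$, the leading term of $R_{c,b}$ is $(x*_cy)*_bz$. So a monomial is normal exactly when $a\not\le b$ whenever a vertex labelled $a$ is the left child of a vertex labelled $b$.

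Call a word $a_1\cdots a_k$ in $L$ *good* if $a_i\not\le a_{i+1}$ for all $i$. Let $W(z)$ count good words by length, including the empty word. Decomposing along the leftmost branch shows that the series $N(t)$ of normal monomials satisfies $N=t\,W(N)$.

We also have the classical identity of Fröberg and Carlitz–Scoville–Vaughan,
$$W(z)\sum_{k\geq0}(-1)^kZ_L(k+1)z^k=1.$$
To prove it, take a nonempty word whose longest initial multichain has length $p$. Consider its factorizations as a multichain followed by a good word. Either there are none, or there are exactly two, with multichains of lengths $p-1$ and $p$, and these cancel.

Thus $W(z)=z/g_L(z)$, and so $g_L(N(t))=t$. This proves the upper bound.

**Equality in the distributive case.** Let $L=U(Q)$. By Theorem B(2), $\dim\mathrm{Dyck}_L(n)=|S_n|$. Equality and Koszulness therefore follow from the next lemma.

**Lemma 4.2.** *Replacing each $*_a$ by $\diamond_a$ and each input by $\bullet$ maps the normal monomials of arity $n$ injectively into $S_n$.*

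*Proof.* Let $T=T'*_bT''$ be normal, with value $u$, and let $T'$ have arity $k$ and value $x$. We show by induction that $k$ is the smallest break of $u$. This is clear if $k=1$.

Otherwise the root of $T'$ has a label $a\not\subseteq b$. By induction, $a=\tau_{l_0}(x)$, where $l_0$ is the smallest break of $x$. Suppose that $u=v\diamond_cw$ with $v$ of degree $l<k$. By (8), $x=v\diamond_c(w|_{\le k-l})$. Hence $l\ge l_0$, and
$$a=\tau_{l_0}(x)\subseteq\tau_l(x)=c=\tau_l(u)\subseteq\tau_k(u)=b,$$
a contradiction.

So $u$ determines $k$. By (2) it then determines $b$ and the values of $T'$ and $T''$. By induction it determines $T$. ∎

**Equality forces distributivity.** Suppose that equality holds, so that the normal monomials form a basis. Write $x\,a\,y$ for the products of the Koszul dual operad, and put
$$\langle a,b,e\rangle=((x\,a\,y)\,b\,z)\,e\,w.$$
By the facts recalled above, the elements $\langle a,b,e\rangle$ with $a\le b\le e$ are linearly independent.

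The relations of the Koszul dual identify any two monomials that occur in the same $R_{c,b}$. In particular,
$$(x\,a\,y)\,b\,z=(x\,(a\wedge b)\,y)\,b\,z=x\,(a\wedge b)\,(y\,b\,z),\qquad x\,c\,(y\,d\,z)=(x\,c\,y)\,(c\vee d)\,z .$$
Fix $e\in L$ and let $T(c,d)=(x\,c\,(y\,d\,z))\,e\,w$. On the one hand,
$$T(c,d)=\langle c,\ c\vee d,\ e\rangle=\langle c\wedge e,\ (c\vee d)\wedge e,\ e\rangle .$$
On the other hand,
$$T(c,d)=x\,(c\wedge e)\,\big((y\,(d\wedge e)\,z)\,e\,w\big),$$
which shows that $T(c,d)=T(c\wedge e,d\wedge e)$. Applying the first formula to both sides and using linear independence gives $(c\vee d)\wedge e=(c\wedge e)\vee(d\wedge e)$. ∎

**Remark 4.3.** Freeness does not follow from $(\star)$ alone, even when all products are sums over nonempty intervals.

For $t\in Y_n$ put $\delta_i=1$ if $t([i,i+1])=i$, and $\delta_i=0$ otherwise. Let $P_n$ consist of the pairs $(t,\varepsilon)\in Y_n\times\{0,1\}^{n-1}$ such that $\varepsilon_{i-1}=\varepsilon_i$ whenever $(\delta_{i-1},\delta_i)=(0,1)$. Order these pairs componentwise by $t$ and by the numbers $2\delta_i+\varepsilon_i$.

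The evident restrictions preserve the order, the root reverses it, and (G1) holds. So (3), with $Q$ a point, defines a dendriform algebra satisfying $(\star)$. In a product, $t$ runs over a Tamari interval, and the new bit $\varepsilon_k$ runs over a nonempty set that depends only on $\delta_k$. The terms thus form a convex set with a least and a greatest element, that is, an interval.

Now let $\alpha=(\bullet/\bullet,0)$ and $\beta=(\bullet\backslash\bullet,0)$. The elements $\bullet,\alpha,\beta$ are independent modulo products, yet $\alpha\prec\bullet=\bullet\succ\beta$. So this algebra is not free.

## 5. The operad of Tamari multichains

We now prove Theorem C.

### 5.1 Construction

Let $\kappa:[n]\to[p]$ be a nondecreasing surjection and let $t\in Y_n$. Define the *contraction* $\kappa_*t$ by
$$(\kappa_*t)(J)=\kappa\big(t(\kappa^{-1}J)\big).$$
It satisfies (6): if $J'\subseteq J$ contains $(\kappa_*t)(J)$, then $t(\kappa^{-1}J)\in\kappa^{-1}J'$, and so $t(\kappa^{-1}J')=t(\kappa^{-1}J)$. By (7), the map $\kappa_*:Y_n\to Y_p$ preserves the order. It therefore acts pointwise on $Y_n^Q$. Directly from the definition,
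$$(\lambda\kappa)_*=\lambda_*\kappa_*,\qquad(\kappa_*u)|_J=(\kappa|_{\kappa^{-1}J})_*\big(u|_{\kappa^{-1}J}\big).\tag{10}$$

Let $s\in Y_p^Q$ and $x_i\in Y_{n_i}^Q$ for $1\le i\le p$. Put $n=n_1+\dots+n_p$, and let $\kappa$ have fibres $I_1,\dots,I_p$ of sizes $n_1,\dots,n_p$. Define
$$s\circ(x_1,\dots,x_p)=\sum\big\{u\in Y_n^Q:\ \kappa_*u=s\ \text{ and }\ u|_{I_i}=x_i\text{ for all }i\big\}.\tag{11}$$
The element $\bullet$ is a unit for this composition.

For associativity, consider a three-level composite of shape $[n]\xrightarrow{\kappa}[p]\xrightarrow{\lambda}[r]$. By (10), both ways of computing it give the sum of all $u$ with prescribed values of the following data:

* the contraction $(\lambda\kappa)_*u$;
* the restrictions of $\kappa_*u$ to the fibres of $\lambda$;
* the restrictions of $u$ to the fibres of $\kappa$.

So $\mathcal O_Q$ is an operad.

The elements of $Y_2^Q$ are the $\bullet\diamond_a\bullet$ with $a\in U(Q)$. Comparing (11) with (3) gives $(\bullet\diamond_a\bullet)\circ(x,y)=x*_ay$. Hence there is an operad morphism
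$$\mathrm{Dyck}_{U(Q)}\to\mathcal O_Q,\qquad f\mapsto f(\bullet,\dots,\bullet),$$
whose image is the suboperad generated by $\mathcal O_Q(2)$. It is injective because $\bullet$ is one of the free generators in Proposition 4.1.

If $Q$ is a point, every tree of degree at least $2$ has a break next to its root. The morphism is then bijective, and $\mathcal O_Q$ is $\mathrm{Dend}$ with its usual basis. If $Q$ is an antichain, (11) factors over the elements of $Q$, so $\mathcal O_Q=\mathrm{Dend}^{\otimes|Q|}$.

For general $Q$, consider the projection $\mathrm{Dend}^{\otimes|Q|}\to\mathcal O_Q$ that kills the maps $Q\to Y_n$ that are not order-preserving. Restrictions and contractions of an order-preserving map are order-preserving. By (11), this projection is therefore a morphism of operads.

### 5.2 There is no finite generating set

Let $|Q|\ge2$ and $n\ge5$. For an interval $I\subsetneq[n]$ with $|I|\ge2$, let $\kappa_I$ collapse $I$ to a point, and put
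$$\pi_I(u)=\big((\kappa_I)_*u,\ u|_I\big).$$
By (11), the composites of operations of smaller arity lie in the span of the sums over the fibres of the maps $\pi_I$. It suffices to find a nonzero $\omega\in\mathbb K[Y_n^Q]$ that is killed by the linear extension of every $\pi_I$. Pairing with $\omega$ is then a nonzero linear form on $\mathcal O_Q(n)$ that vanishes on all such composites.

Say that an interval $J$ *crosses* $I$ if they meet and neither contains the other. Each interval of the form $\kappa_I^{-1}J'$ either contains $I$ or is disjoint from it. So $\pi_I(u)$ is determined by the values $u_q(J)$ on the intervals $J$ that do not cross $I$.

For an integer $\sigma$ let
$$\mathcal J_\sigma=\{[i,j]\subseteq[n]:\ i<j,\ i+j=\sigma\}.$$
For $\varepsilon:\mathcal J_\sigma\to\{+,-\}$ and $i<j$ put
$$
t_{\sigma,\varepsilon}([i,j])=
\begin{cases}
i&\text{if } i+j<\sigma,\ \text{ or if } i+j=\sigma \text{ and }\varepsilon([i,j])=+,\\
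j&\text{otherwise.}
\end{cases}
$$
This function satisfies (6). Indeed, if its value on $[i,j]$ is $i$, then $i+j\le\sigma$. A proper subinterval containing $i$ has the form $[i,j']$ with $i+j'<\sigma$, so its value is also $i$. The case of the value $j$ is symmetric.

By (7), we have $t_{n,\varepsilon}\le t_{n+3,\varepsilon'}$ for all $\varepsilon,\varepsilon'$. For if $i+j\le n$, the second tree takes the value $i$ on $[i,j]$, and otherwise the first tree takes the value $j$.

Choose an up-set $a$ with $\varnothing\ne a\ne Q$. Let $u_{\varepsilon,\varepsilon'}$ equal $t_{n,\varepsilon}$ outside $a$ and $t_{n+3,\varepsilon'}$ on $a$. These are pairwise distinct elements of $Y_n^Q$. Hence
$$\omega=\sum_{\varepsilon,\varepsilon'}\operatorname{sgn}(\varepsilon)\operatorname{sgn}(\varepsilon')\,u_{\varepsilon,\varepsilon'}\ne0,$$
where $\operatorname{sgn}$ denotes the product of the signs.

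Suppose that some $J\in\mathcal J_n\cup\mathcal J_{n+3}$ crosses $I$. Flipping the sign at $J$ pairs off the terms of $\omega$ into pairs with opposite coefficients and the same image under $\pi_I$. Thus $\pi_I(\omega)=0$. It remains to find such a $J$ for each $I=[\alpha,\beta]\ne[n]$ with $\alpha<\beta$.

* Suppose $\alpha+\beta\ge n+2$, so that $\alpha\ge2$. The intervals $[i,j]$ with $1\le i<\alpha\le j<\beta$ cross $I$. Their sums $i+j$ take every value from $\alpha+1$ to $\alpha+\beta-2$, and this range contains $n$.
* Suppose $\alpha+\beta\le n+1$. Since $I\neq[n]$, we have $\beta<n$. The intervals $[i,j]$ with $\alpha<i\le\beta<j\le n$ cross $I$. Their sums take every value from $\alpha+\beta+2$ to $\beta+n$. If $\beta\ge3$, this range contains $n+3$. If $\beta=2$, it is $[5,n+2]$, which contains $n$.

This completes the proof of Theorem C. ∎
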